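# Copolymeric stars pulled from an adsorbing line: the free energy in two dimensions and a tent phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-avoiding stars on the square lattice whose chemically distinct arms adsorb at a line, and which are pulled at the central node or at the end of an arm. In two dimensions the arms compete for the line, and in part of the phase diagram only bounds were known, even for the homopolymeric 3-star. We prove that the free energy exists for all arm lengths, activities and forces, and give a finite-dimensional variational formula for it. The formula also covers spiders. For strong adsorption we prove a conjecture of Bradly, Janse van Rensburg, Owczarek and Whittington on the 3-star. We also find a phase that is absent in three dimensions, in which the central node is lifted and at least three arms are partly adsorbed. It is entered through a continuous transition.

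## 1 Introduction

Single-molecule experiments can detach an adsorbed polymer from a surface, and self-avoiding walks provide a model of this process that can be treated rigorously [17]. The free energy of a linear polymer pulled at one end was found in [11]. Later work dealt with polygons [5], stars and other branched polymers [12, 13], and block copolymers and copolymeric combs [10]. Copolymers are of interest because one component can bind the molecule to a colloidal particle while another keeps the particles apart.

Janse van Rensburg and Whittington [14] determined the free energy of pulled adsorbing copolymeric stars in dimensions $d\ge3$, where each arm can adsorb in its own wedge. They left open the case $d=2$, where one arm can screen the surface from another. The closest work in two dimensions is that of Bradly, Janse van Rensburg, Owczarek and Whittington [3] on the homopolymeric 3-star pulled at an end-vertex. They found its free energy in three phases, and gave bounds and a conjecture for the adsorbed phase. Two-dimensional mixed phases have been found for staircase polygons [2] and, numerically, for self-avoiding polygons [5].

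Here we obtain the following results on the square lattice.

* The free energy of any star or spider pulled at its central node exists. It is a maximum over orderings of the arms and finitely many real variables (Theorem 1).
* At zero force the maximum is given by an explicit recursion (Theorem 2). Pulling at an end-vertex reduces to pulling at the central node (Theorem 3).
* The conjecture of [3] is equivalent to an inequality for a single walk, which we prove for activities $a\ge40$.
* For $a\ge40$ a uniform star with three or more arms has an additional *tent phase* (Theorem 4). The formula of [14] therefore fails in two dimensions even if it is modified to allow only two adsorbed arms.

Section 2 sets up the model. Section 3 proves matching upper and lower bounds on the free energy, and Section 4 treats zero force and end pulling. Phase diagrams are considered in Section 5, and open questions in Section 6.

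## 2 Notation and a brief review

Walks are self-avoiding walks in $\mathbb Z^2$. Their growth constant satisfies $\mu<2.68$ [18]. The *wall* is the line of height zero, $\mathbb H$ is the closed half-plane above it, and a *visit* is a vertex in the wall. We identify points of the wall with their abscissae.

Consider walks in $\mathbb H$ from the origin. With weight $a$ per visit they have a free energy $\kappa(a)$, which equals $\log\mu$ for $a\le a_c$ and is larger for $a>a_c$, where $a_c>1$ [6, 9, 15]. With weight $y$ per unit height of the last vertex they have a free energy $\lambda(y)$, which equals $\log\mu$ for $y\le1$ and is larger for $y>1$ [1, 8].

We need two extensions of these functions. The first, studied in [8], is
$$\Lambda(p)=\lim_{N\to\infty}\frac1N\log\sum_{\omega}e^{p\cdot\omega_N},\qquad p=(p_1,p_2),$$
where the sum is over all $N$-step walks from the origin. The limit exists by submultiplicativity. It is convex and has the symmetries of the lattice, so it is non-decreasing in $|p_1|$ and $|p_2|$. Unfolding [7] gives $\lambda(y)=\Lambda(0,\log y)$ for $y\ge1$. Comparison with directed walks and random walks gives
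$$\log(e^{p_1}+e^{p_2})\le\Lambda(p)\le\log(2\cosh p_1+2\cosh p_2).\tag{1}$$
For $s\ge\log\mu$ let $\eta(s)\ge0$ be the solution of $\Lambda(\eta,0)=s$. The function $\eta$ is concave and $\eta(\log\mu)=0$.

Duminil-Copin and Hammond [4] proved that, for each $v>0$, an exponentially small fraction of $N$-step walks reach distance $vN$. Hence $\Lambda(0,q)\le\log\mu+vq$ for small $q>0$, that is,
$$\lambda(y)-\log\mu=o(\log y)\quad\text{as }y\downarrow1.\tag{2}$$
Since $\lambda(e^\epsilon)>\log\mu$, convexity gives $\Lambda(p)\ge\log\mu+c_\epsilon|p|_\infty$ for $|p|_\infty\ge\epsilon$, with $c_\epsilon>0$. Therefore
$$\inf_p\,[\Lambda(p)-p\cdot u]=\log\mu-o(|u|)\quad\text{as }u\to0.\tag{3}$$

A *bridge* is a walk whose first vertex is strictly lower than all the others and whose last vertex has maximal height. *Horizontal bridges* are defined in the same way using abscissae. A *loop* is a horizontal bridge in $\mathbb H$ from the origin to the wall. If a loop has horizontal span $m$ and $v$ visits after the origin, then $v\le m$. Our second function is
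$$K_a(t)=\lim_{N\to\infty}\frac1N\log\sum_{N\text{-step loops}}a^ve^{-tm}.$$
Loops can be concatenated, so the limit exists and each sum is at most $e^{NK_a(t)}$. The function $K_a$ is convex and non-increasing in $t$, non-decreasing in $a$, and $K_a(0)=\kappa(a)$ [6]. It is the free energy of an adsorbed walk compressed along the wall. Put
$$t_a=\min\{t\ge0:K_a(t)\le\log\mu\}.$$
Since $v\le m$, we have $K_a(t)\le\kappa(ae^{-t})$ for $t\ge0$. Thus $e^{t_a}\le a/a_c$ for $a\ge a_c$.

A *star* consists of $f$ labelled walks in $\mathbb H$, its *arms*, which start at a common central node. Arm $i$ has $n_i=\ell_in+o(n)$ edges, where $\ell_i>0$. Its *core* is the central node together with the next $r$ vertices, and the rest is its *body*. Two arms may share a vertex only if it lies in both cores. For $f\le4$ we may take $r=0$, which gives ordinary lattice stars. For $f>4$ we fix any $r\ge f$. The cores replace the ball used for this purpose in [14].

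A prescribed non-empty set of arms is *anchored*, meaning that each of them ends in the wall. Stars are counted up to horizontal translation. The stars of [3, 14] have one anchored arm, and a *spider* has all arms anchored. If arm $i$ has activity $a_i>0$ and $v_i$ visits other than the central node, and the central node has height $h$, the partition function is
$$Z_n(y)=\sum_{\text{stars}}y^h\prod_{i=1}^fa_i^{v_i}.$$
We write $\Phi(y)=\lim n^{-1}\log Z_n(y)$. The star is *uniform* if every $\ell_i=1$, and then $\Phi/f$ is the free energy per edge.

For a uniform star with $g$ arms of activity $a$ and $f-g$ arms of activity $b$, the result of [14] on the cubic lattice is
$$\Phi(y)=\max\{\lambda(y)+(f-1)\log\mu,\ g\kappa(a)+(f-g)\kappa(b)\},\tag{4}$$
where $\kappa,\lambda,\mu$ are the three-dimensional quantities.

## 3 Pulled spiders and stars

For $d,h,m\ge0$ define
$$W_i(d,h,m)=\inf_{p_1,p_2,t\ge0}\big\{\ell_i\max[\Lambda(p),K_{a_i}(t)]-p_1d-p_2h+tm\big\}.\tag{5}$$
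This will be the free energy of an arm that descends a height $h$, travels a horizontal distance $d$, and then has a length $m$ of the wall at its disposal. It may equal $-\infty$.

A *layout* consists of:

* an ordered list $i_1,\dots,i_k$ of distinct arms, including all anchored arms;
* real numbers $z_0\le z_1\le\dots\le z_k$;
* a height $h\ge0$.

The central node is at $(0,h)$, and arm $i_j$ is allotted the interval $[z_{j-1},z_j]$. Put $d_j=\min(|z_{j-1}|,|z_j|)$ and $m_j=z_j-z_{j-1}$. The *value* of the layout is
$$V=h\log y+\sum_{j=1}^kW_{i_j}(d_j,h,m_j)+\sum_{i\text{ unlisted}}\ell_i\log\mu.\tag{6}$$

### 3.1 An upper bound

Planarity enters through the following consequence of the Jordan curve theorem.

**(P)** If $x_1<x_2<x_3<x_4$ are points of the wall, then every path in $\mathbb H$ from $x_1$ to $x_3$ meets every path in $\mathbb H$ from $x_2$ to $x_4$.

In particular, suppose a walk in $\mathbb H$ runs from its leftmost visit $u$ to its rightmost visit $w$. Then its visits occur in increasing order. Otherwise some visit $x$ precedes a visit $x'<x$, and the subwalks from $u$ to $x$ and from $x'$ to $w$ contradict (P).

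Call an arm a *contact arm* if its body contains a visit.

**Lemma 1.** *Every star can be cut into $O(\sqrt n)$ subwalks of its arms, some of which are designated wall pieces, so that the following hold uniformly.*

1. *Each wall piece, suitably oriented, is a horizontal bridge. The heights of the ends of all wall pieces sum to $o(n)$.*
2. *The projections of the wall pieces onto the wall are pairwise disjoint.*
3. *Only $o(n)$ visits lie outside wall pieces.*
4. *The first piece of a contact arm $i$ ends at the first visit of its body and is not a wall piece. Its wall pieces project into the smallest interval $I_i$ containing those visits of its body that are cut points.*

*Proof:* An *arch* is the subwalk between two consecutive visits of a body. Let $N=\sum n_i$ and $M=\lceil\log\log n\rceil$. For one of the numbers $L=M^j\lceil\sqrt n\rceil$, $0\le j<M$, the arches with lengths in $(L,ML]$ have total length at most $N/M$. Fix this $L$, which is $o(n)$. At most $2N/(ML)$ arches are longer than $L$.

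Deleting these long arches divides the visits of the bodies into *runs*, which are maximal chains of visits joined by arches of length at most $L$. There are at most $f+2N/(ML)$ runs. Their number is therefore $O(\sqrt n)$, and their number multiplied by $L$ is $o(n)$.

Let a run have leftmost visit $u$ and rightmost visit $w$. If $w-u\le4L$, it has at most $4L+1$ visits and we ignore it. Otherwise let $\gamma$ be its subwalk from $u$ to $w$. We claim that every visit of the star in $(u+L,w-L)$ lies on $\gamma$.

Suppose that $x$ is an exception. Some arch of $\gamma$ has ends $x_1<x<x_2$, and $x_2-x_1\le L$ gives $u<x_1$ and $x_2<w$. Since $\gamma$ lies in a body, $x$ is joined to $u$ or to $w$ by a path in the star that meets $\gamma$ nowhere else. This path avoids the arch, which contradicts (P).

The wall piece of the run is the part of $\gamma$ from its last vertex in column $u+2L$ to its first later vertex in column $w-2L$. It is a horizontal bridge whose ends have height at most $L$. The visits of $\gamma$ are increasing and its arches are short. Together with the claim, this shows that every visit of the run outside the wall piece is within $3L$ of $u$ or $w$. This proves 1 and 3.

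If the projection of this wall piece met that of another run, the other run would have a visit in $(u+L,w-L)$. The claim excludes this, which proves 2.

Finally, cut each contact arm at the first visit of its body, at the ends of its wall pieces, and at the corresponding points $u$ and $w$. This gives 4. $\Box$

Translate the star so that its central node has abscissa $0$. For a contact arm $i$, let $b_i$ be the total span of its wall pieces. Let $D_i$ be the sum of the absolute horizontal displacements of its other pieces.

**Lemma 2.** *The contact arms can be ordered and allotted consecutive intervals of lengths $b_i$ in $[-N,N]$, where $N=\sum n_i$, so that the interval of arm $i$ has an end within distance $D_i$ of $0$.*

*Proof:* Write $I_i=[u_i,w_i]$. The abscissae of the cut points of arm $i$ start at $0$, include $u_i$ and $w_i$, and have total variation $D_i+b_i$. Hence
$$D_i+b_i\ge\min(|u_i|,|w_i|)+|I_i|,\qquad b_i\le|I_i|.\tag{7}$$

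The other arms form a connected set disjoint from the body of arm $i$. By (P), either all of their visits lie in $I_i$ or none do. Call arm $i$ *enclosing* if $I_i$ contains a visit of another arm. In that case every other $I_j$ lies in the interior of $I_i$. So at most one arm is enclosing, and the intervals of the non-enclosing arms are pairwise disjoint.

Let $J$ be the union of the projections of the wall pieces of non-enclosing arms. Let $\psi(x)$ be the length of the part of $J$ between $0$ and $x$, taken with the sign of $x$. Allot $\psi(I_i)$ to each non-enclosing arm $i$. These intervals are consecutive and have lengths $b_i$. Since $|\psi(x)|\le|x|$, (7) gives the required bound.

If arm $e$ is enclosing, allot it the interval of length $b_e$ whose left end is $\psi(\infty)$. By Lemma 1(2) and (7),
$$0\le\psi(\infty)\le|J|\le|I_e|-b_e\le D_e.\qquad\Box$$

**Lemma 3.** *Some layout satisfies $\limsup n^{-1}\log Z_n(y)\le V$.*

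*Proof:* The *skeleton* of a star records the positions of its cut points, in the plane and along the arms, and which pieces are wall pieces. There are $e^{O(\sqrt n\log n)}$ skeletons. For each $n$ choose one of greatest total weight, let $h_n$ be the height of its central node, and apply Lemma 2 to a star with this skeleton.

Pass to a subsequence that realises the upper limit, along which the ordered list is constant, and along which $h_n/n$ and the interval endpoints divided by $n$ converge. The limits define a layout, since anchored arms are contact arms.

For a listed arm $i$ fix $p_1,p_2,t\ge0$ and $\delta>0$, and put $s=\max[\Lambda(p),K_{a_i}(t)]$. The number of $j$-step walks with displacement $(\Delta_1,\Delta_2)$ is at most
$$C_\delta\exp[j(s+\delta)-p_1|\Delta_1|-p_2|\Delta_2|].$$
A wall piece with $j$ edges, span $m$ and end heights $g,g'$ extends to a loop with $j+g+g'+2$ edges and span $m+2$. To see this, add at each end one horizontal edge and a vertical segment. Such pieces therefore have total weight at most $C\exp[(j+g+g')s+tm]$.

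Multiply these bounds over the $O(\sqrt n)$ pieces, ignoring mutual avoidance. By Lemma 1, arm $i$ contributes at most
$$\exp[n_i(s+\delta)-p_1D_i-p_2h_n+tb_i+o(n)].$$
An unlisted arm contributes at most $\mu^{n_i}e^{o(n)}$. Take logarithms, divide by $n$, and use Lemma 2 to bound $D_i$ from below. Then let $\delta\to0$ and take the infimum over $p$ and $t$ for each arm. $\Box$

### 3.2 A lower bound

We concatenate walks from fixed classes, in the manner of [6, 13].

A *bridge class* consists of all bridges from the origin with $N$ edges and a given endpoint $Nu$. Its *velocity* is $u$, and its *rate* $\sigma$ is $N^{-1}$ times the logarithm of its size. A *loop class* consists of all loops with $N$ edges and a given span $Nw$. Its velocity is $w$, and its rate is $N^{-1}\log\sum a^v$.

By concatenation, any rational convex combination of classes of one kind can be replaced by a single class with the averaged velocity and at least the averaged rate.

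**Lemma 4.** *For every $p\in\mathbb R^2$, the supremum of $\sigma+p\cdot u$ over bridge classes is at least $\Lambda(p_1,\max(p_2,0))$.*

*Proof:* Hammersley–Welsh unfolding [7, 16] turns an $N$-step walk into a bridge, using reflections in horizontal lines and one added edge. The map is at most $e^{O(\sqrt N)}$-to-one. It preserves the horizontal displacement and does not decrease the vertical one. There are only polynomially many classes of each length, so the case $p_2\ge0$ follows.

Now let $p_2<0$. By symmetry we may assume $p_1\ge0$. The first case, rotated, gives a class of $N$-step horizontal bridges with $\sigma+p_1u_1\ge\Lambda(p_1,0)-\epsilon$. Concatenate $2j$ of these, reflecting every second one in a horizontal line. The result stays at heights in $[-2N,2N]$. Adding $O(N)$ edges at its two ends makes it a bridge of height $O(N)$. Let $j\to\infty$ and then $\epsilon\to0$. $\Box$

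**Lemma 5.** *Suppose that $W_i(d,h,m)$ is finite and $\epsilon>0$. There are a bridge class $(u,\sigma)$, a loop class $(w,\sigma')$ and $\theta\in[0,\ell_i]$ such that*
$$|\theta u-(d,h)|_\infty\le\epsilon,\qquad(\ell_i-\theta)w\le m+\epsilon,\qquad\theta\sigma+(\ell_i-\theta)\sigma'\ge W_i(d,h,m)-\epsilon.$$

*Proof:* Represent bridge classes by vectors $(u,0,\sigma)\in\mathbb R^4$, and loop classes by vectors $(0,0,w,\sigma')$. The closed convex hull $\mathcal C$ of these vectors is compact. For $(u,w,\sigma)\in\mathcal C$, $p\in\mathbb R^2$ and $t\ge0$, consider
$$\ell_i\sigma+p\cdot(\ell_iu-(d,h))-t(\ell_iw-m).$$
By Lemma 4 and the definition of $K$, its maximum over $\mathcal C$ is at least the expression in braces in (5), evaluated at $(|p_1|,\max(p_2,0))$ and $t$. It is therefore at least $W_i(d,h,m)$.

By the minimax theorem [19], there is a single point of $\mathcal C$ at which the expression is at least $W_i(d,h,m)$ for all $p$ and $t$. At this point $\ell_iu=(d,h)$, $\ell_iw\le m$ and $\ell_i\sigma\ge W_i(d,h,m)$. Approximate the point by a rational convex combination of classes, and merge the classes of each kind. $\Box$

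**Lemma 6.** *Every layout satisfies $\liminf n^{-1}\log Z_n(y)\ge V$.*

*Proof:* Assume that $V$ is finite, fix a small $\epsilon>0$, and apply Lemma 5 to each listed arm. Let $e_j$ be an end of $[z_{j-1},z_j]$ nearest to $0$, so that $e_1\le\dots\le e_k$. Distances are measured in units of $\nu=(1-C\epsilon)n$ and rounded to the lattice. The constant $C$, chosen below, does not depend on $\epsilon$.

*The centre.* Place the central node inside the rectangle $[0,10(f+1)\epsilon]\times[h+3\epsilon,h+4\epsilon]$. Fix initial portions of the arms in this rectangle, of length $O(\epsilon)$. Arm $i_j$ is to reach the lower side at abscissa $10j\epsilon$. The unlisted arms are to reach the upper side at points $10\epsilon$ apart.

For $f\le4$ the arms can leave the node by different edges, in the required cyclic order. For $f>4$, let the $j$th arm in this order take $j$ steps to the right and then turn upwards. In both cases the arms can be routed disjointly from there.

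*The descent.* Continue arm $i_j$ with as many bridges from its class as fit into length $\theta$, reflected so that they point downwards and towards $e_j$. Distribute single downward steps evenly among these bridges so that the total loss of height is $h+2\epsilon$. The added length is $O(\epsilon)$.

This part of the arm stays within a bounded number of lattice spacings of the segment from $(10j\epsilon,h+3\epsilon)$ to $(10j\epsilon+e_j',\epsilon)$, where $|e_j'-e_j|\le\epsilon$. At each height, different segments are at least $8\epsilon$ apart. The descents are therefore disjoint for large $n$. Continue each of them vertically to the wall.

*The wall.* Append as many loops from the class of arm $i_j$ as fit into length $\ell_{i_j}-\theta$, directed from $e_j$ towards the other end of its interval.

*Unlisted arms.* By Lemma 4 there is a bridge class of rate at least $\log\mu-\epsilon$. Continue each unlisted arm $i$ upwards with as many of these bridges as fit into length $\ell_i$, alternating them with their mirror images. These chains lie in disjoint vertical strips.

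*Exact lengths.* Arm $i$ now has $(\ell_i+O(\epsilon))\nu$ edges. Choose $C$ so that this is at most $n_i$. Complete each unlisted arm with vertical steps. Complete each listed arm with a fixed zigzag loop of the missing length, whose span and height are $O(\sqrt n)$.

The loops of arm $i_j$ lie below height $\epsilon$, with abscissae within $3\epsilon$ of $10j\epsilon+[z_{j-1},z_j]$. They therefore avoid all other arms, and every listed arm ends in the wall.

Different choices of bridges and loops give different stars. By Lemma 5 their total weight is at least $\exp[\nu(V-O(\epsilon))-o(n)]$. Let $n\to\infty$ and then $\epsilon\to0$. $\Box$

Lemmas 3 and 6 together give the main result.

**Theorem 1.** *On the square lattice, for all arm lengths and activities, every non-empty set of anchored arms and every $y>0$, the free energy exists and*
$$\Phi(y)=\max_{\text{layouts}}V,$$
*where $V$ is given by (5) and (6).*

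As in [14], Hölder's inequality shows that $\Phi$ is jointly convex in $\log y$ and the $\log a_i$, and hence continuous.

## 4 Pulled adsorbing copolymeric stars

Upper bounds on $W_i$ come from particular choices of $p$ and $t$ in (5). For lower bounds we replace the maximum in (5) by a convex combination. For $0\le\theta\le\ell_i$ and $u_1,u_2,w\ge0$ this gives
$$W_i(\theta u_1,\theta u_2,(\ell_i-\theta)w)\ge\theta\inf_p[\Lambda(p)-p\cdot u]+(\ell_i-\theta)\inf_{t\ge0}[K_{a_i}(t)+tw].\tag{8}$$
The first infimum is attained at any point where $u$ is a subgradient of $\Lambda$. The second is attained at any $t\ge0$ where $-w$ is a subgradient of $K_{a_i}$.

### 4.1 Stars without a pulling force

For a possibly empty list $\mathcal L=(i_1,\dots,i_k)$ of distinct arms, put $T_0=0$ and
$$s_j=\max[\log\mu,K_{a_{i_j}}(T_{j-1})],\qquad T_j=T_{j-1}+\eta(s_j),\qquad G(\mathcal L)=\sum_j\ell_{i_j}(s_j-\log\mu).$$
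The list describes the arms on one side of the central node, with the outermost first. Each arm has to stretch over those that follow it, and its tension $\eta(s_j)$ compresses them.

**Theorem 2.** *For $y\le1$,*
$$\Phi(y)=\sum_i\ell_i\log\mu+\max_{\mathcal L,\mathcal L'}\,[G(\mathcal L)+G(\mathcal L')],$$
*where the maximum is over pairs of disjoint lists. In particular, $\Phi(1)$ does not depend on which arms are anchored, and it is a convex, piecewise linear function of the lengths.*

*Proof:* Each $W_i$ is non-increasing in $h$, so we need only consider layouts with $h=0$. For a list whose arms are numbered from the outside inwards, and any numbers $m_j$, we have
$$\sum_j\eta(s_j)\sum_{j'>j}m_{j'}=\sum_jT_{j-1}m_j.\tag{9}$$

*Upper bound.* At most one interval of a layout contains $0$ in its interior. Denote it by $[-m^-,m^+]$, and put $m^\pm=0$ if there is none. The remaining listed arms form a left list and a right list, whose final values of $T_j$ we call $T^-$ and $T^+$.

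For the $j$th arm of the right list, take $p=(\eta(s_j),0)$ and $t=T_{j-1}$ in (5). Since $d_j\ge m^++\sum_{j'>j}m_{j'}$, equation (9) shows that this list contributes at most $\sum_j\ell_{i_j}s_j-T^+m^+$. The left list is treated in the same way.

If there is a middle arm, append it to the list with the smaller final value $T=\min(T^-,T^+)$, and take $p=0$ and $t=T$. It contributes at most $\ell s+T(m^-+m^+)$, where $\ell$ is its length and $s$ is given by the recursion. The terms in $m^\pm$ have a non-positive sum, which proves the upper bound.

*Lower bound.* Given a list, allot intervals on one side of $0$, starting with its last arm. Suppose that the arms after the $j$th occupy $[0,d]$. Write $\ell=\ell_{i_j}$, $s=s_j$, $T=T_{j-1}$ and $\eta=\eta(s)$. We claim that the $j$th arm can be allotted a length $m\ge0$ so that it contributes at least
$$\ell s-\eta d+Tm.\tag{10}$$

If $\eta d\ge\ell(s-\log\mu)$, leave the arm unlisted and take $m=0$.

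Otherwise $s=K_{a_{i_j}}(T)>\log\mu$. Let $u_1$ be a subgradient of $\Lambda(\cdot,0)$ at $\eta$. Then $(u_1,0)$ is a subgradient of $\Lambda$ at $(\eta,0)$. Convexity gives $u_1\eta\ge s-\log\mu$, so $\theta=d/u_1<\ell$. Let $-w$ be a subgradient of $K_{a_{i_j}}$ at $T$, and put $m=(\ell-\theta)w$. Then (8) gives (10).

By (9), the quantities (10) sum to $\sum_j\ell_{i_j}s_j$. Place the second list on the other side of $0$. Finally, give any anchored arm that is still unlisted the interval $[0,0]$, and use $W_i(0,0,0)\ge\ell_i\log\mu$. $\Box$

We say that an activity $a$ is *screening* if
$$t_a\le\eta(\kappa(a)).\tag{11}$$
Every $a\le a_c$ is screening, and Lemma 8 below shows that every $a\ge40$ is screening.

**Corollary 1.** *If the two largest activities $a\ge b$ of a uniform star are screening, then*
$$\Phi(1)=\kappa(a)+\kappa(b)+(f-2)\log\mu.$$
*If $f\ge3$ and all activities equal $a$, this formula holds only if $a$ is screening.*

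*Proof:* Suppose that all activities in a list are at most a screening activity $c$. Put $\delta=\kappa(c)-\log\mu$ and $\eta_c=\eta(\kappa(c))$. We claim that $G\le\delta$. This is clear if $\delta=0$, so assume $\delta>0$. Let $G_j$ denote the partial sums of $G$. Convexity of $K_c$ with (11), and concavity of $\eta$, give
$$s_j-\log\mu\le\delta\max(0,1-T_{j-1}/\eta_c),\qquad T_{j-1}/\eta_c\ge G_{j-1}/\delta.$$
Hence $G_j\le\delta$ by induction.

One of the two lists in Theorem 2 omits a given arm of activity $a$, so the claim gives the upper bound. It is attained by two lists of one arm each.

If all activities equal $a$ and (11) fails, a list of two arms has $s_2>\log\mu$. Together with a list of one arm it gives a strictly larger value. $\Box$

### 4.2 Stars pulled at an end-vertex

Let arm $e$ be unanchored, and let $y$ now be conjugate to the height of its last vertex. Write $\Phi_e(y)$ for the free energy. Let $\widehat\Phi(y)$ be the free energy in Theorem 1 of the star with arm $e$ deleted.

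**Theorem 3.** *The free energy $\Phi_e$ exists. It equals $\Phi(1)$ for $y\le1$, while for $y\ge1$*
$$\Phi_e(y)=\max\{\Phi(1),\ \ell_e\lambda(y)+\widehat\Phi(y)\}.$$

*Proof:* For $y\le1$, setting $y=1$ gives an upper bound and anchoring arm $e$ gives a lower bound. They agree by Theorem 2.

Let $y\ge1$. Stars in which arm $e$ has no visit contribute at most $\ell_e\lambda(y)+\widehat\Phi(y)$, as is seen by treating that arm as independent.

In the remaining stars, cut arm $e$ at its last visit. Take the length of the detached part that has the greatest weight, and pass to a subsequence on which it is $\theta n+o(n)$. These stars contribute at most $\theta\lambda(y)+A(\ell_e-\theta)$, where $A(\ell)$ is the zero-force free energy when arm $e$ has length $\ell$, and $A(0)=\widehat\Phi(1)$.

Theorem 2 shows that $A$ is convex for $\ell>0$ and that $A(\ell)\ge A(0)$. Deleting the arm shows that $A(\ell)\le A(0)+O(\ell)$. So $A$ is convex on $[0,\ell_e]$, and the bound is greatest at $\theta=0$ or $\theta=\ell_e$. Since $\widehat\Phi(1)\le\widehat\Phi(y)$, the upper bound follows.

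The lower bound $\Phi(1)$ follows from monotonicity in $y$. For the other lower bound, apply the construction of Lemma 6 to an optimal layout for $\widehat\Phi(y)$, with arm $e$ unlisted. Build that arm from a bridge class with $\sigma+u_2\log y\ge\lambda(y)-\epsilon$, which exists by Lemma 4. $\Box$

## 5 Phase diagrams

In this section stars are uniform and have one anchored arm. Write
$$\Phi_{\rm bal}(y)=\lambda(y)+(f-1)\log\mu.$$

### 5.1 Pulling at the central node

We first recover the upper bound of [14], in a form that applies to each layout.

**Lemma 7.** *For $y\ge1$, a layout whose set of listed arms is $S$ satisfies*
$$V\le\max\Big\{\Phi_{\rm bal}(y),\ \sum_{i\in S}\kappa(a_i)+(f-|S|)\log\mu\Big\}.$$
*Moreover, $\Phi(y)\ge\Phi_{\rm bal}(y)$.*

*Proof:* In (5) take $t=0$ and $p=(0,q_i)$, where the $q_i\ge0$ sum to $\log y$. We can arrange either that $q_i\le\eta(\kappa(a_i))$ for all $i\in S$, or that $q_i\ge\eta(\kappa(a_i))$ for all $i\in S$. The first case gives the second term of the maximum. In the second case, convexity gives
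$$\sum_{i\in S}[\Lambda(0,q_i)-\log\mu]\le\lambda(y)-\log\mu.$$

For the lower bound, list only the anchored arm, with interval $[0,0]$. Take $(0,h)$ to be a subgradient of $\Lambda$ at $(0,\log y)$, and use (8) with $\theta=1$. $\Box$

Lemma 7 and Theorem 2 show that, if at most two activities exceed $a_c$, then
$$\Phi(y)=\max\Big\{\Phi_{\rm bal}(y),\ \sum_i\kappa(a_i)\Big\}.\tag{12}$$
This is the same form as (4).

Now suppose that the largest activity is $a>a_c$ and that at least three arms have it. In the notation of [14] this includes the case $g\ge3$, $b\le a$, and every homopolymer with $f\ge3$. Put
$$\Phi_{\rm ads}=2\kappa(a)+(f-2)\log\mu.$$
One might expect that $\Phi=\max(\Phi_{\rm ads},\Phi_{\rm bal})$, with a single transition at the solution $y_*$ of $\lambda(y_*)=2\kappa(a)-\log\mu$. The following estimates will show that this is false.

**Lemma 8.** *For $a\ge40$,*
$$\Lambda(t_a,0)<\kappa(a)<\Lambda(t_a,\tfrac12\log y_*).$$
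*In particular, $a$ is screening.*

*Proof:* We first bound $\kappa$. The straight loop gives $\kappa(a)\ge\log a$. The visits of a loop are increasing, so each of its arches is either one step to the right or has $j\ge3$ edges. In the latter case it has at most $3^{j-2}$ shapes. At edge fugacity $x=1/(1.01a)$, the total weight of all arches is at most
$$ax+\frac{3ax^3}{1-3x}<0.993.$$
The generating function of loops therefore converges at $x$, and
$$\log a\le\kappa(a)\le\log(1.01a).\tag{13}$$

Next we bound $t_a$ from above, by the kind of edge-lowering argument used to prove $a_c>1$ (see [9, 15]). A loop with $v$ visits has at least $v/2-1$ edges in the wall. Lower any subset of these edges by one unit, and reconnect the walk with vertical edges. The result is self-avoiding, has at most two extra edges per lowered edge, and determines both the loop and the subset. Hence
$$\sum_{N\text{-step loops}}\mu^{-N}(1+\mu^{-2})^{v/2-1}\le e^{o(N)}.$$
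It follows that $a_c\ge(1+\mu^{-2})^{1/2}>1.067$, and so $e^{t_a}<0.938a$.

For a lower bound on $t_a$, write $R,U,D$ for steps right, up and down. Consider the loops $R$ and $RU^jRD^j$, $j\ge1$. Distinct sequences of these concatenate to distinct loops. Since $K_a(t_a)\le\log\mu$, their total weight at $t=t_a$ and edge fugacity $1/\mu$ is at most $1$. With $\zeta=ae^{-t_a}/\mu$, this says
$$\zeta+\frac{\zeta^2}{\mu^2-1}\le1.$$
Since $\mu<2.68$, it forces $\zeta<0.88$. Thus
$$0.424a<e^{t_a}<0.938a.\tag{14}$$

By (1), (13) and (14), $e^{\Lambda(t_a,0)}<0.938a+2.06<a\le e^{\kappa(a)}$. This is the first inequality.

Also $y_*+3\ge e^{\lambda(y_*)}\ge a^2/2.68$, which gives $\sqrt{y_*}>0.609a$. By (1) and (14),
$$\Lambda(t_a,\tfrac12\log y_*)>\log(1.033a),$$
and (13) gives the second inequality. $\Box$

For $a\ge40$ there is therefore a unique $q>0$ with $\Lambda(t_a,q)=\kappa(a)$. The number $y_1=e^{2q}$ satisfies $1<y_1<y_*$.

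**Theorem 4.** *Suppose that the largest activity of a uniform star is $a\ge40$ and that at least three arms have this activity.*

1. *For $y\le y_1$, $\Phi(y)=\Phi_{\rm ads}$.*
2. *For $y_1<y\le y_*$, $\Phi(y)>\max\{\Phi_{\rm ads},\Phi_{\rm bal}(y)\}$. For each such $y$ there is $\epsilon>0$ such that, with probability exponentially close to $1$, at least three arms have more than $\epsilon n$ visits each.*
3. *The transition at $y_1$ is continuous: $\Phi'(y_1)$ exists and equals $0$.*
4. *If $\lambda(y)-\log\mu\ge f(\kappa(a)-\log\mu)$, then $\Phi(y)=\Phi_{\rm bal}(y)$.*

*Proof:* Corollary 1 gives $\Phi(y)=\Phi_{\rm ads}$ for $y\le1$. We first show that
$$\Phi(y)\le\Phi_{\rm ads}+\lambda(y/y_1)-\log\mu\qquad(1\le y\le y_*).\tag{15}$$
By Lemma 7, layouts with $k\le2$ have value at most $\Phi_{\rm ads}$.

For $k\ge3$ make the following choices in (5). For the two outermost arms take $p=(t_a,q)$ and $t=0$. For the inner arms take $t=t_a$. Give one inner arm $p=(0,\max[0,\log(y/y_1)])$, and give the others $p=0$. The terms in $h$ have a non-positive sum, and so
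$$V\le\Phi_{\rm ads}+\lambda(y/y_1)-\log\mu+t_a(z_{k-1}-z_1-d_1-d_k).$$
Since $d_1\ge-z_1$ and $d_k\ge z_{k-1}$, the last term is non-positive. This proves (15). Statement 1 follows from (15) and monotonicity in $y$, and statement 3 follows from (15) and (2).

Now let $y>y_1$, and let $u$ be a subgradient of $\Lambda$ at $(t_a,q)$. Then $u_1\ge0$, and $u_2>0$ because $\Lambda(t_a,0)<\Lambda(t_a,q)$. Choose $t'\in(0,t_a)$ so that
$$c=u_2\log(y/y_1)-2u_1(t_a-t')>0.$$
Let $-w_0$ and $-w$ be subgradients of $K_a$ at $0$ and at $t'$. Since $K_a(t')>K_a(t_a)$, we have $w>0$.

For small $\tau>0$ put $(X,h)=\tau u$ and $m=(1-\tau)w_0$. Allot the intervals
$$[-X-m,-X],\qquad[-X,X],\qquad[X,X+m]$$
to three arms of activity $a$. By (8) with $\theta=\tau$, each outer arm contributes at least
$$\kappa(a)-t_aX-qh.$$
By (8) with $\theta=1-2X/w$, together with (3), the inner arm contributes at least
$$\log\mu+2t'X-o(\tau).$$
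If the anchored arm is not one of these three, allot it $[X,X]$. By (8) and (3) it contributes at least $\log\mu-o(\tau)$.

Adding these contributions to $h\log y$ and those of the unlisted arms gives
$$V\ge\Phi_{\rm ads}+c\tau-o(\tau).$$
Hence $\Phi(y)>\Phi_{\rm ads}$. Since $\Phi_{\rm bal}\le\Phi_{\rm ads}$ for $y\le y_*$, this proves the inequality in statement 2.

Consider next the stars in which at most two arms have more than $\epsilon n$ visits. Replacing the activities of the other arms by $1$ reduces their weight by a factor of at most $a^{f\epsilon n}$. By Lemma 7, their total weight has growth rate at most $\Phi_{\rm ads}+f\epsilon\log a$. For small $\epsilon$ this is less than $\Phi(y)$, which completes the proof of statement 2.

Statement 4 follows from Lemma 7. $\Box$

The trial layout in this proof gives the phase its name. Two outer arms slope down from the lifted central node like the sides of a tent, and an inner arm adsorbs on the floor between them. The inner arm has spare length, so by (3) it reaches the floor at no cost to first order. Its adsorption then helps the force to lift the star.

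By continuity, the inequality $\Phi(y_*)>\max\{\Phi(1),\Phi_{\rm bal}(y_*)\}$ persists under small changes of the parameters. Copolymeric stars with $f\ge3$ thus have an additional phase for every composition $g$, provided that $a\ge40$ and $b$ is close enough to $a$. On the cubic lattice, by contrast, the adsorbed star passes directly into the ballistic phase through a first-order transition [14].

### 5.2 Pulling an end-vertex of an arm

Consider first the homopolymeric 3-star of [3]. Put
$$k(a)=\max[\log\mu,\ K_a(\eta(\kappa(a)))].$$
Theorem 2 gives $\Phi(1)=2\kappa(a)+k(a)$, and (12) applies to the two arms left when the pulled arm is deleted. Theorem 3 then gives the free energy throughout the phase diagram.

**Corollary 2.** *For all $a,y>0$, the uniform homopolymeric 3-star pulled at an end-vertex has free energy per edge*
$$\tfrac13\max\{2\kappa(a)+k(a),\ \ \lambda(y)+2\kappa(a),\ \ 2\lambda(y)+\log\mu\}.$$

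For $a>a_c$, the boundary between the adsorbed and mixed phases is therefore at $y=e^{\eta(k(a))}$. In [3] it was only shown to lie between $y=1$ and $y=e^{\eta(\kappa(a))}$.

The conjecture of [3], supported there by simulations, is that the adsorbed free energy is $(2\kappa(a)+\log\mu)/3$ and that the boundary is at $y=1$. By Corollary 2 this holds exactly when $a$ is screening. In particular it holds for all $a\ge40$.

Finally, let $f\ge4$ and let the largest activity be $a\ge40$. Suppose that at least three arms other than the pulled arm have this activity. Corollary 1 gives $\Phi(1)=\log\mu+\widehat\Phi(1)$, so Theorem 3 becomes
$$\Phi_e(y)=\lambda(y)+\widehat\Phi(y)\qquad(y\ge1).$$
The pulled arm is ballistic for every $y>1$. The remaining arms enter the tent phase at $y_1$, as described in Theorem 4.

## 6 Discussion

Theorems 1–3 determine the free energy of pulled adsorbing copolymeric stars on the square lattice for all parameter values. The answer involves two single-walk functions, $\Lambda$ and $K_a$, which extend the functions $\lambda$ and $\kappa$ that suffice in higher dimensions. Competition for the wall lowers the adsorbed free energy, and it can also change the order of the transition at which desorption begins.

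The constant $40$ has not been optimised. We have not proved (11) for all $a$ between $a_c$ and $40$, so the conjecture of [3] remains open in that range. By (1) and the bound $e^{t_a}\le a/a_c$, a sufficient condition is $a(1-1/a_c)\ge3$, so better rigorous lower bounds on $a_c$ would extend our result. We also do not know whether the tent phase reaches down to $a_c$, or the order of the transition into the ballistic phase. Planar combs, which have several branch points, would be a natural next case.
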